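# Sharp limits on the gap ratio of anisotropic BCS superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the BCS model with an arbitrary Fermi surface and an arbitrary, non-separable pairing interaction. At every temperature and coupling strength the mean gap is at most the gap of the isotropic model with the same $T_c$. The maximum gap is at least this value if the singlet order parameter is real, or if there are at most five bands. In general it can be smaller, and we determine its optimal lower bound. At weak coupling this bound is $2\Delta_{\max}/k_BT_c\ge 2\pi e^{-\gamma-1/2}\approx 2.14$. If the phase of the gap stays within an angle $\beta\le\pi/4$ of the real axis, the optimal value is $3.53\,e^{-\sin^2\beta}$. We also find the range of transition temperatures compatible with a given real gap function.

---

Measured superconducting gaps are routinely compared with the isotropic BCS value $2\Delta/k_BT_c=2\pi e^{-\gamma}\approx3.53$ [1], where $\gamma$ is Euler's constant. In cuprates, iron-based compounds and MgB$_2$ the gap varies strongly over the Fermi surface. To interpret such a comparison one must know which ratios anisotropy alone can produce. In this paper we answer that question for the mean and the maximum gap without assuming a form for the anisotropy.

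Langfeld and Frey [2] treated the separable interaction of Markowitz and Kadanoff [3] at large anisotropy. Their zero-temperature result can be written as

$$
\frac{2\Delta_{\max}}{k_BT_c}=2\pi e^{-\gamma}\exp\left\{-\frac{\langle|\Delta|^2\ln(|\Delta|/\Delta_{\max})\rangle}{\langle|\Delta|^2\rangle}\right\},\tag{1}
$$

where the brackets denote the Fermi-surface average. They proposed as universal features of anisotropic pairing that the maximum gap ratio lies above the BCS value and the mean gap ratio below it.

Equation (1) goes back to Pokrovskii [4]. It also holds for a non-separable interaction as long as the gap keeps the shape it has at $T_c$. Combescot [5] used it in this form to limit large values of $\Delta_{\max}/T_c$, setting aside nearly degenerate pairing channels as accidental. Kogan and Prozorov [6] arrived at the same ordering of the gaps and noted its two-band counterpart. Isotropic finite-range interactions give the BCS ratio in the weak-coupling limit [7,8]. These results do not cover general competing channels, for which the shape of the gap changes on cooling and time-reversal symmetry may be broken [9].

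Here we include these cases and make no expansion in the coupling. The statement about the mean gap turns out to hold always. The statement about the maximum gap can fail, and we replace it by a bound that is optimal at each temperature and coupling strength.

We start from the reduced BCS Hamiltonian for singlet pairing and set $k_B=1$. As in Ref. [2], the interaction acts in a shell $|\xi|<\Theta$, in which it and the density of states are independent of $\xi$. The average $\langle\cdots\rangle$ is weighted with the density of states, and $(v,w)=\langle\bar vw\rangle$. The dimensionless interaction is any bounded real symmetric kernel,

$$(Wv)_k=\langle W_{kp}v_p\rangle_p ,$$

acting on even functions of $k$. Its largest eigenvalue is $\lambda>0$, with a real bounded eigenfunction $\varphi$ normalized by $\langle\varphi^2\rangle=1$. We call $W$ *attractive* if it has no negative eigenvalue. In an *$N$-band model* the Fermi surface consists of $N$ patches, and $W_{kp}$ depends only on the patches containing $k$ and $p$.

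For a gap of modulus $D$ define

$$
\chi(D)=\int_0^\Theta d\xi\,\frac{\tanh(E/2T)}{E},\qquad u(D)=D\chi(D),\qquad E=\sqrt{\xi^2+D^2}.\tag{2}
$$

The function $\chi$ decreases strictly to zero, while $u$ increases from $0$ to $\Theta$. Thus $0<u'<\chi$ for $D>0$. With $\tau(E)=\tanh(E/2T)$ and $m(E)=\tau(E)/E$, direct differentiation gives

$$
u''(D)=\int_0^\Theta d\xi\,\frac{3D\xi^2m'(E)+D^3\tau''(E)}{E^3}<0 .\tag{3}
$$

Hence $u'$ also decreases strictly. These statements include $T=0$, where $\tau=1$.

A bounded trial gap $\Delta_k=|\Delta_k|e^{i\theta_k}$ produces the pair amplitude $\psi_k=\chi(|\Delta_k|)\Delta_k$. The BCS variational free energy, relative to the normal state and in units of the density of states, is

$$
F[\psi]=\langle g(|\psi|)\rangle-(\psi,W\psi),\tag{4}
$$

where

$$g(u(D))=2Du(D)-S(D),\qquad S(D)=2\int_0^Du(D')\,dD' .$$

At $r=u(D)$ one has

$$
g'(r)=2D,\qquad g''(r)=\frac{2}{u'(D)},\qquad \frac{dg}{d(r^2)}=\frac1{\chi(D)} .\tag{5}
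$$

In particular $g$ is strictly convex as a function of $r^2$. Stationarity of $F$ is the gap equation

$$\Delta=W\psi .\tag{6}$$

By (5), the second variation is nonnegative if and only if

$$
(v,Wv)\le\left\langle\frac{v_\parallel^2}{u'(|\Delta|)}+\frac{v_\perp^2}{\chi(|\Delta|)}\right\rangle,\qquad v_\parallel+iv_\perp=e^{-i\theta}v,\tag{7}
$$

for all bounded $v$. At a node the two coefficients coincide, and we put $\theta=0$ there. A state obeying (6) and (7) is called *stable*. An *equilibrium state* is a global minimum of $F$, and is therefore stable.

The transition temperature is given by the usual linear criterion $\lambda\chi(0)=1$ (compare Ref. [10]). Indeed, if $\lambda\chi(0)\le1$, then (5) gives $F>0$ for $\psi\ne0$. Otherwise the normal state violates (7). From now on $0\le T<T_c$. The isotropic model with the same $\Theta$ and $T_c$ has the gap $\Delta_B(T)$ defined by

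$$\lambda\chi(\Delta_B)=1 .\tag{8}$$

Our first result concerns the mean gap. *Every solution of the gap equation satisfies*

$$\langle|\Delta|\rangle\le\Delta_B(T),\tag{9}$$

*with equality only if $|\Delta|\equiv\Delta_B$.*

To prove this, note that $q(D)=\lambda u(D)-D$ is strictly concave and vanishes at $0$ and $\Delta_B$. Its slope $-p$ at $\Delta_B$ is therefore negative, and $q(D)\le p(\Delta_B-D)$. Using $W\le\lambda$ and (6) we obtain

$$
\begin{aligned}
0\le\lambda(\psi,\psi)-(\psi,W\psi)&=\langle u(|\Delta|)\,q(|\Delta|)\rangle\\
&\le p\,\langle u(|\Delta|)(\Delta_B-|\Delta|)\rangle\\
&\le p\,u(\Delta_B)\,(\Delta_B-\langle|\Delta|\rangle).
\end{aligned}\tag{10}
$$

The last step holds because $u$ increases, and it is strict unless $|\Delta|\equiv\Delta_B$. This proves (9).

The bound on the maximum gap depends on the phase of $\Delta$. For $0\le\kappa<1/2$ we say that a state is of *class $\kappa$* if, after a global phase rotation, $\sin^2\theta_k\le\kappa$ everywhere. Class $0$ consists of the time-reversal invariant states. By convention *every* state is of class $1/2$. Define

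$$
\Lambda_\kappa(D)=\frac{1-\kappa}{\chi(D)}+\frac{\kappa}{u'(D)},\qquad
\Lambda^+_\kappa(D)=\frac1{(1-\kappa)\chi(D)+\kappa u'(D)} .\tag{11}
$$

Both functions increase strictly from $1/\chi(0)<\lambda$ to infinity. Let $D_\kappa$ and $D_\kappa^+$ be the points at which they equal $\lambda$. Then $D_\kappa\le D_\kappa^+\le\Delta_B$, with equality exactly when $\kappa=0$.

Our main result is the following. *Every stable state of class $\kappa$ satisfies*

$$
\Delta_{\max}\ge D_\kappa\quad\text{for arbitrary }W,\qquad
\Delta_{\max}\ge D^+_\kappa\quad\text{for attractive }W.\tag{12}
$$

*For all $\Theta$, $\lambda$, $\kappa$ and $T<T_c$, neither bound can be raised, even if only equilibrium states are admitted.*

We first prove the inequalities. The global phase can be chosen so that $s=\langle\varphi^2\sin^2\theta\rangle\le\kappa$. For $\kappa<1/2$ this follows from the definition. For $\kappa=1/2$ it follows because a rotation by $\pi/2$ turns $s$ into $1-s$.

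Write $\chi_m$ and $u'_m$ for the values at $\Delta_{\max}$. Since $\chi$ and $u'$ decrease, (7) implies

$$(v,Wv)\le\langle v_\parallel^2\rangle/u'_m+\langle v_\perp^2\rangle/\chi_m .\tag{13}$$

The choice $v=i\varphi$ has $v_\parallel=\varphi\sin\theta$ and $v_\perp=\varphi\cos\theta$. It gives

$$\lambda\le s/u_m'+(1-s)/\chi_m\le\Lambda_\kappa(\Delta_{\max}),$$

which is the first inequality.

For attractive $W$ take instead $v_\parallel=u'_m\varphi\sin\theta$ and $v_\perp=\chi_m\varphi\cos\theta$. The right side of (13) and $\mathrm{Re}\,(i\varphi,v)$ then both equal $n=su'_m+(1-s)\chi_m$. Because $W\ge\lambda|\varphi)(\varphi|$, the left side is at least $\lambda n^2$. Hence $\lambda\le1/n\le\Lambda^+_\kappa(\Delta_{\max})$, which is the second inequality.

Before proving optimality we evaluate the bounds. At $T=0$ one has $\chi=\mathrm{arsinh}(\Theta/D)$ and $u'=\chi-\tanh\chi$. For small $\lambda$, up to exponentially small terms, $\chi(D_\kappa^+)=1/\lambda+\kappa$, while $X=\chi(D_\kappa)$ solves

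$$\frac1\lambda=X-\kappa-\frac{\kappa(1-\kappa)}{X-1+\kappa}.$$

With $T_c\simeq(2e^\gamma/\pi)\Theta e^{-1/\lambda}$ this yields

$$
\inf\frac{2\Delta_{\max}(0)}{T_c}=2\pi e^{-\gamma}\exp\left\{-\kappa-\kappa(1-\kappa)\lambda+O(\lambda^2)\right\}.\tag{14}
$$

The infimum runs over all interactions with largest eigenvalue $\lambda$ and their equilibrium states of class $\kappa$. For attractive interactions the exponent is $-\kappa$ up to exponentially small terms. As $\lambda\to0$ the bound is thus $3.53$ for real gaps and $2.14$ for unrestricted ones.

Near $T_c$, the relation $u'=\chi+D\chi'$ shows that the $D^2$ term of $u'$ is three times that of $\chi$. Both bounds are then asymptotic to $\Delta_B(T)/\sqrt{1+2\kappa}$.

To prove optimality we construct a class of interactions. For $\kappa=0$ the isotropic model suffices. Let $\kappa>0$, and fix any $D$ strictly between the bound in question and $\Delta_B$. We will find an interaction whose equilibrium states are all of class $\kappa$ and have $|\Delta|\equiv D$.

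Take a spherical or cylindrical Fermi surface. Let $y$ be the azimuth modulo $\pi$, and let $x\in[0,1]$ be the normalized value of $|k_z|$. These variables are independent and uniformly distributed. Choose functions $\theta(y)$ and $h(y)\ge0$ in one of two ways.

- (a) For $\kappa=1/2$, take $\theta=2y$ and $h=1$.
- (b) For any $\kappa=\sin^2\beta$ with $0<\beta\le\pi/4$, let $\theta$ take the values $0,\pm\beta,\pi,\pi\pm\beta$ on six equal sectors. Put $h^2=3/2$ where $\sin\theta\ne0$, and $h=0$ elsewhere.

In both cases the joint distribution of $\theta$ and $h$ is invariant under $\theta\to-\theta$ and under $\theta\to\theta+\pi$. Moreover $\langle h^2\rangle=1$, and for every $\alpha$

$$\langle h^2\cos^2(\theta-\alpha)\rangle=(1-\kappa)\cos^2\alpha+\kappa\sin^2\alpha\ge\kappa .\tag{15}$$

Let $P$ be the real projector onto the functions $w_0=ae^{i\theta}+be^{-i\theta}$. Since $e^{2i\theta}$ takes at least three values, the functions $1$, $\cos2\theta$ and $\sin2\theta$ are linearly independent. This has two consequences.

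- (A) The modulus $|w_0|$ equals a constant $\rho>0$ only on the set $O=\{\rho e^{i\alpha\pm i\theta}\}$.
- (B) The function $\mathrm{Re}(e^{-i\theta}w_0)$ vanishes identically only if $w_0$ is a real multiple of the phase mode $ie^{i\theta}$.

Next let $f(x)=2^l$ on disjoint subintervals of $[0,1]$ of length $4^{-l}/L$, for $l=1,\dots,L$, and let $f=0$ elsewhere. Put

$$\varphi=h(y)\,\epsilon^{-1/2}f(x/\epsilon),\qquad 0<\epsilon<1 .$$

Then $\langle\varphi^2\rangle=1$ and $P\varphi=0$. The nonzero values of $\varphi$ form a geometric sequence of ratio 2, and each contributes $1/L$ to $\langle\varphi^2\rangle$. The interaction is

$$W=\lambda|\varphi)(\varphi|+\lambda_1P-MQ,\qquad\lambda_1=1/\chi(D)<\lambda .\tag{16}$$

Let $V$ be the complex span of $e^{\pm i\theta}$ and $\varphi$. In the attractive case we set $M=0$. With choice (a), Eq. (16) is then an interaction of the form used in Ref. [2] plus a weaker $d$-wave attraction. In the general case we use (b), so that there are finitely many patches. We then let $Q$ project onto the step functions orthogonal to $V$, and take $M$ large.

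Both cases lead to a functional of the form

$$J[w]=\langle j(|w|)\rangle-\delta|t|^2,\qquad w=w_0+t\varphi\in V .\tag{17}$$

In the attractive case, write

$$-(\psi,W\psi)=\min_{w\in V}\left[(w,W^{-1}w)-2\,\mathrm{Re}(w,\psi)\right]$$

and minimize over $\psi$ first. The equilibrium gaps are then exactly the minimizers of $(w,W^{-1}w)-\langle S(|w|)\rangle$ on $V$. In the general case we begin by restricting $F$ to $\psi=w\in V$. Up to additive constants, both functionals have the form (17), with the following data.

| | $j(r)$ | minimum at $\rho$ | $c=j''(\rho)/2$ | $\delta$ |
|---|---|---|---|---|
| attractive | $r^2/\lambda_1-S(r)$ | $D$ | $\chi(D)-u'(D)$ | $1/\lambda_1-1/\lambda$ |
| general | $g(r)-\lambda_1r^2$ | $u(D)$ | $1/u'(D)-1/\chi(D)$ | $\lambda-\lambda_1$ |

We subtract a constant so that $j(\rho)=0$. The sign of $j'$ shows that $j>0$ elsewhere. In the second row we extend $j$ by its limit at $r=\Theta$ and by $+\infty$ beyond. In both rows $j(r)\ge cr^2$ for large $r$. The conditions $D>D_\kappa^+$ and $D>D_\kappa$ become, in the respective rows, the same inequality

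$$\delta<\kappa c .\tag{18}$$

We now show that (18) makes $O$ the set of minimizers of $J$ for suitable $L$ and $\epsilon$. For complex $z$ and $v$ put

$$\Sigma(z,v)=\tfrac12\left[j(|z+v|)+j(|z-v|)\right]-j(|z|).$$

Given $\eta>0$, there are $0<r_1<r_2$ such that, for all $v$ and all $|z|$ sufficiently close to $\rho$,

$$
\Sigma(z,v)\ge c\,\frac{[\mathrm{Re}(\bar zv)]^2}{|z|^2}-\eta|v|^2-c|v|^2\,\mathbf 1\{r_1<|v|<r_2\}.\tag{19}
$$

For $|v|\le r_1$ this is Taylor's theorem. For $r_1<|v|<r_2$ it follows from $j\ge0$, once $|z|$ is so close to $\rho$ that $j(|z|)\le\eta r_1^2$. For $|v|\ge r_2$ we use in addition $j(|z\pm v|)\ge c|z\pm v|^2$.

The symmetry $\theta\to\theta+\pi$ gives

$$J=\langle j(|w_0|)\rangle+\langle\Sigma(w_0,t\varphi)\rangle-\delta|t|^2 .$$

Let $w_0$ lie in a small open neighborhood $U$ of $O$. By (15), the first term of (19) averages to at least $(\kappa c-\eta)|t|^2$. Here $U$ can be chosen independently of $L$ and $\epsilon$, because $w_0$ does not depend on $x$. Whatever the value of $t$, at most $n_0=1+\log_2(r_2/r_1)$ values of $|t\varphi|$ lie between $r_1$ and $r_2$. Therefore

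$$J\ge\langle j(|w_0|)\rangle+\left(\kappa c-\delta-2\eta-\frac{cn_0}{L}\right)|t|^2\qquad(w_0\in U).\tag{20}$$

By (18), the bracket is positive if we take first $\eta$ small and then $L$ large.

For $w_0\notin U$, fact (A), lower semicontinuity and the growth of $j$ give $\langle j(|w_0|)\rangle\ge j_0>0$. On the strip $x<\epsilon$ we use $j(r)\ge cr^2-C$, with a constant $C$, and the orthogonality of $w_0$ and $\varphi$ on that strip. Outside the strip $w=w_0$. Thus

$$J\ge(1-\epsilon)j_0-C\epsilon+(c-\delta)|t|^2>0\qquad(w_0\notin U)\tag{21}$$

for small $\epsilon$. Hence $J\ge0$, with equality exactly on $O$. This settles the attractive case.

In the general case it remains to remove the restriction to $V$. By strict convexity of $g(|\psi|)$ we need only consider step functions, for which the free energy is $F_M=F_0+M\|Q\psi\|^2$. The points of $O$ solve (6) for every $M$. By (20) and (B), the Hessian at these points is positive on $V$, apart from the phase mode. For some large $M_0$ it is then positive on all step functions, again apart from the phase mode.

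It follows that $O$ is the set of minimizers in an open neighborhood that can be kept fixed for all $M\ge M_0$. Outside this neighborhood, the sets $\{|\psi|\le\Theta,\ F_M\le F(O)\}$ are compact and decrease with $M$. Their intersection lies in $V$ and is therefore empty. One of them must then be empty. For this $M$ the equilibrium gaps are exactly $De^{i\alpha\pm i\theta}$, which completes the proof that (12) is optimal.

The strongly peaked $f$ was used only to approach the bound. *A maximum gap below $\Delta_B$ occurs for every bounded anisotropy function $f(x)$ with nonconstant $f^2$, if a slightly weaker $d$-wave channel is added.*

To see this, take (16) with $M=0$, $\varphi=f(x)$, $\langle f^2\rangle=1$ and $\theta=2y$. Keep $T$, $D$ and $\lambda_1$ fixed. The average of $|w|^2$ over $y$ is $|a|^2+|b|^2+|t|^2f^2$. Hence $\langle j(|w|)\rangle=0$ requires $t=0$, and then $w\in O$ by (A). The second variation at $De^{i\theta}$ in the direction $w_0+tf$ is

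$$c\left\langle\left[\mathrm{Re}(e^{-i\theta}w_0)+f(x)\,\mathrm{Re}(te^{-i\theta})\right]^2\right\rangle .$$

Since $f$ is not constant, this vanishes only for $t=0$, and then by (B) only for the phase mode. Compactness and the quadratic growth of $j$ now give $\langle j(|w|)\rangle\ge\delta_0|t|^2$ for some $\delta_0>0$. If $\lambda>\lambda_1$ is so close to $\lambda_1$ that $\delta<\delta_0$, the equilibrium state is the $d+id$ state with $|\Delta|\equiv D<\Delta_B$.

This does not contradict (1), because the state at low temperature does not belong to the channel that determines $T_c$.

The same argument applies when $\theta$ takes the values $0,\pm2\pi/3$ with equal weights and $f$ takes two positive values. This is a six-band model, and six is the smallest possible number. *With at most five bands, every equilibrium state satisfies $\Delta_{\max}\ge\Delta_B$, whether or not it breaks time-reversal symmetry.*

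The proof uses the rank-reduction idea of Barvinok and Pataki [11]. Regard the band amplitudes $\psi_i$ as vectors in a plane, and extend $F$ to vectors in $\mathbb R^3$ by means of the scalar product. Suppose the $\psi_i$ span $\mathbb R^3$. The at most five equations $\psi_i\cdot A\psi_i=0$ have a nonzero solution in the six-dimensional space of symmetric matrices. This $A$ is indefinite, since a semidefinite $A$ would annihilate every $\psi_i$.

The vectors $(1+tA)^{1/2}\psi_i$ are therefore defined on a bounded interval of $t$ containing zero. Their lengths do not depend on $t$, so $F$ is affine in $t$. At both ends of the interval they are coplanar, and at one end $F$ is no larger than at $t=0$. An equilibrium state thus minimizes $F$ over three-dimensional vectors as well.

Adding a component $t\varphi_i$ perpendicular to the plane changes $F$ by

$$t^2\left[\langle\varphi^2/\chi(|\Delta|)\rangle-\lambda\right]+o(t^2).$$

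This cannot be negative. Hence $\lambda\le1/\chi(\Delta_{\max})$, as claimed.

*The bounds $\langle|\Delta|\rangle\le\Delta_B$ and $\Delta_{\max}\ge D_{1/2}$ also hold for equilibrium states with triplet or mixed pairing in spin-degenerate bands, including nonunitary states.* Here $\Delta_k$ is a $2\times2$ matrix whose singular values are the gaps, and $W$ is any bounded Hermitian kernel. The functions $u$ and $g$ act on singular values, and all averages include the normalized trace. The proof (10) is unchanged.

For the second bound put $G(s)=g(\sqrt s)$. By (5), $(sG')'=\Lambda_{1/2}(D)$ at $s=u(D)^2$. In bases where $\psi=\mathrm{diag}(\sqrt{s_1},\sqrt{s_2})$, any polynomial $G$ obeys

$$
\partial_t\partial_{\bar t}\,\mathrm{Tr}\,G\big((\psi+tv)^\dagger(\psi+tv)\big)\Big|_{t=0}=\sum_{i,j}|v_{ij}|^2\,\frac{s_iG'(s_i)-s_jG'(s_j)}{s_i-s_j}.\tag{22}
$$

Indeed, for $G=s^n$ both sides equal $n\sum_{i,j}\sum_{l=0}^{n-1}|v_{ij}|^2s_i^ls_j^{n-1-l}$. Each quotient in (22) is an average of $(sG')'$ between $s_i$ and $s_j$.

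If $\partial_t\partial_{\bar t}$ of a function is at most $C$ on a disk of radius $|t|$, its boundary average exceeds its central value by at most $C|t|^2$. We apply this to polynomials and then approximate the continuous function $(sG')'$ uniformly. The average of $F[\psi+t\varphi]-F[\psi]$ over the phase of $t$ is therefore at most

$$|t|^2\left[\Lambda_{1/2}(\Delta_{\max})-\lambda+o(1)\right].$$

At a minimum this average is nonnegative, so $\Delta_{\max}\ge D_{1/2}$.

We finally return to singlet pairing and to the proposal of Ref. [2] to compute $T_c$ from the gap alone. Prescribe a real bounded gap at temperature $T$, with $|\Delta|$ not constant on its support. Define

$$
\lambda_-=\frac{(\psi,\Delta)}{(\psi,\psi)}\;<\;\lambda_s=\frac{(\Delta,\Delta)}{(\psi,\Delta)}\;<\;\lambda_+=\frac1{\chi(\Delta_{\max})}.\tag{23}
$$

*If $\Delta$ is an equilibrium state, then $\lambda_-\le\lambda\le\lambda_+$, and for attractive interactions $\lambda_s\le\lambda\le\lambda_+$. Every interior value of either interval occurs.* Since $\lambda$ fixes $T_c$, this gives the possible transition temperatures.

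The lower limits follow from $(\psi,W\psi)\le\lambda(\psi,\psi)$ and, for attractive $W$, from $W^2\le\lambda W$. The upper limit is (12) with $\kappa=0$.

For the converse let $K$ be multiplication by $1/\chi(|\Delta|)$, so that $K\psi=\Delta$. If $W\psi=\Delta$ and $W\le K$, then convexity of $g$ in $r^2$ gives

$$F[v]-F[\psi]\ge(v,(K-W)v)\ge0 .$$

Thus $\Delta$ is an equilibrium state. A positivity criterion of this kind is used in Ref. [12]. The kernels with these two properties form a convex set, on which $\lambda$ varies continuously, and so do the attractive ones. It therefore suffices to reach or approach the three values in (23).

- The separable kernel $W_s=|\Delta)(\Delta|/(\psi,\Delta)$ satisfies $W_s\le K$ by the Schwarz inequality. It has $\lambda=\lambda_s$.
- Let $v$ be real, bounded, normalized, orthogonal to $\Delta$, and supported where $|\Delta|>\Delta_{\max}-\epsilon$. The attractive kernel $W_s+|Kv)(Kv|/(v,Kv)$ maps $\psi$ to $\Delta$ and is at most $K$ by Bessel's inequality. Its largest eigenvalue is at least $(v,Kv)$, which tends to $\lambda_+$ as $\epsilon\to0$.
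- The function $z=\Delta-\lambda_-\psi$ is orthogonal to $\psi$. The kernel $W_s-M|z)(z|$ is thus admissible, and it acts in the span of $\psi$ and $z$. Its largest eigenvalue tends to $\lambda_-$ as $M\to\infty$.

At $T=0$ and weak coupling, $\lambda=\lambda_s$ reproduces (1). That formula is therefore the *largest* gap ratio that an attractive interaction can give for a prescribed real gap. Every value between it and $3.53$ occurs for the same gap. For example, the profile to which Ref. [2] assigns the ratio $4.9$ is compatible with any ratio between $3.53$ and $4.9$.

These results have two direct consequences for the interpretation of experiments. First, (9) implies $\Delta_{\min}\le\Delta_B$, so at weak coupling $2\Delta_{\max}/T_c\le3.53\,\Delta_{\max}/\Delta_{\min}$. For the anisotropy $1.3$ quoted in Ref. [2] for BiSrCaCuO this limit is $4.6$, and no interaction of the present type gives the quoted ratio of about $10$.

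Second, if all gaps of a singlet superconductor lie below the BCS value, the model requires broken time-reversal symmetry. This inference presupposes a clean system described by mean-field theory. Disorder, retardation and fluctuations have not been treated here.

In conclusion, the universal features proposed by Langfeld and Frey take the following form for a general pairing interaction. (i) The mean gap never exceeds the isotropic BCS gap. (ii) The maximum gap is at least the BCS gap for real singlet states, and for singlet equilibrium states with at most five bands. (iii) In general it obeys the optimal bounds (12). At weak coupling the ratio $2\Delta_{\max}/k_BT_c$ can come arbitrarily close to $2\pi e^{-\gamma-1/2}\approx2.14$, even for a gap of constant modulus, and this is its lowest limiting value.
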